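\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathcal Z}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Pb}{\overline{\mathcal P}}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corr}[theo]{Corollary}
\newenvironment{ssec}{\par\medskip\refstepcounter{theo}\noindent{\bf\thetheo}\quad\ignorespaces}{\par\medskip}

\begin{document}

\title[HKR--type invariants: handle slides suffice]{HKR--type invariants of 4--thickenings:\\ handle slides suffice}
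\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobtcheva and Messia obtain an invariant of 4--thickenings under 2--deformations from a unimodular ribbon Hopf algebra, a trace satisfying an algebraic slide equation, and a central element for the 1--handles whose existence is assumed. We replace these hypotheses by a necessary and sufficient condition, valid for every finite dimensional ribbon Hopf algebra over every field. In particular, an HKR invariant of links extends to 4--thickenings as soon as it is invariant under handle slides and is nonzero on some nonempty link. We then solve the slide equation. Its solutions are the integrals of Hopf subalgebras of the semisimplified coend, and in characteristic zero they are parametrized by a finite union of products of Grassmannians. We list them for small quantum groups of all Lie types. The conjecture that the quantum $sl(2)$ gives four invariants is true, while the general conjecture $\T_Z=\T$ is false.
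\end{abstract}

\maketitle

\section{Introduction}

\begin{ssec}
A 4--thickening is an oriented 4--dimensional handlebody with one 0--handle and some 1-- and 2--handles. A 2--deformation is a sequence of handle moves which never creates a handle of higher index. With a view to the Andrews--Curtis problem, Bobtcheva and Messia \cite{BM} extended the link invariants of Hennings, Kauffman and Radford (HKR) \cite{He,KR1} to invariants of 4--thickenings under 2--deformations. Their main theorem \cite[Theorem 2.14]{BM} starts from a finite dimensional ribbon Hopf algebra $A$ and a central element $z$, which colors the 2--handles. It makes four assumptions:
\begin{itemize}
\item[(1)] $A$ is unimodular;
\item[(2)] $z$ satisfies an algebraic equation which implies invariance under 2--handle slides;
\item[(3)] there is a central element $w$, to color the 1--handles, with $[zw]=[\Lambda]$;
\item[(4)] $[z]$ and $[w]$ are fixed by the antipode.
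\end{itemize}
Here $\Lambda$ is the integral of $A$, and brackets denote classes in a quotient of the center. The admissible classes $[z]$ form a set $\T^4$. It lies in the set $\T$ of antipode--invariant solutions of (2), which lies in the set $\T_s$ of all classes whose link invariant is unchanged by slides. No method for computing $\T$ is given in \cite{BM}. It is conjectured there that $\T$ equals a computable larger set $\T_Z$ when $A$ is $\Lambda$--factorizable, and in particular that the quantum $sl(2)$ gives four invariants.

Virelizier \cite{Vi} formulated the slide equation for arbitrary ribbon categories with a coend. He used it for links and 3--manifolds, and solved it for a family of non-unimodular Hopf algebras. The later constructions for 4--thickenings \cite{BP,BD} are functorial and more general in other respects, but they keep unimodularity. In \cite{BDF} the compatibility of the two colors is again part of the input.
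\end{ssec}

\begin{ssec}
We show that (1), (3) and (4) can be dropped, and that (2) can be replaced by invariance under slides itself. One only has to exclude traces whose evaluation vanishes identically. We then determine $\T$ and settle both conjectures.

The first result uses a universal construction in the style of \cite{BHMV}, applied to Habiro's bottom tangles in handlebodies \cite{Ha}. In the resulting category the trace becomes an integral. This category has no evident duals, but a theorem of Etingof and Penneys \cite{EP} supplies them, and then the theory of integrals \cite{BKLT} produces $w$. The description of $\T$ comes from the image of the coend in the semisimplification \cite{EO} of the category of $A$--modules. Its first step is a braided version of the known relation between group-like projections and quantum subgroups (see \cite{LV}).

Section 2 states the results and section 3 collects the algebraic tools. The invariant is constructed in section 4, and $\T$ is described in section 5. Section 6 treats the small quantum groups and the counterexample. Section 7 records what remains open.
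\end{ssec}

\section{Main Results}

\begin{ssec}\label{setup}
Let $A$ be a finite dimensional ribbon Hopf algebra over a field $k$, with center $Z(A)$ and special grouplike element $g$. A \emph{trace} is a form $t\in A^*$ with $t(ab)=t(S^2(b)a)$. Equivalently, $a\mapsto t(ga)$ is cyclic. We write $[t]$ for the restriction of $t$ to $Z(A)$. For $a\in Z(A)$ we write $t_a$ for the trace $t(a\,\cdot)$. Let $\hat Z$ be the quotient of $Z(A)$ by the common kernel of all traces.

If $A$ is unimodular, the traces are the forms $\lambda(z\,\cdot)$, where $\lambda$ is the right integral and $z\in Z(A)$. Then $[t]$ amounts to the class $[z]\in\hat Z$, and $[t_w]=[\epsilon]$ means $[zw]=[\Lambda]$.

A 4--thickening is presented by a \emph{K--link}, a framed link in which the components of a 0--framed unlink are dotted. By \cite[5.2, 5.3]{BM}, 2--deformations are generated by isotopy and two further moves. A \emph{slide} replaces an undotted component by its band sum or difference with a parallel of another one. A \emph{cancellation} erases a dotted circle whose disk meets the rest of the link in a single point, together with the component through that point.

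For $D\subset Z(A)$, a \emph{$D$--link} is an oriented K--link whose dotted components are colored by elements of $D$. Let $\Z_t(L)$ be its HKR evaluation \cite[6.1]{BM}, in which $t(g\,\cdot)$ is applied to each undotted component (see \ref{tangles}). We write $\Z_t^w(L)$ when all dotted components have color $w$.
\end{ssec}

\begin{theo}\label{main}
For a trace $t$ on any finite dimensional ribbon Hopf algebra $A$, the following are equivalent.
\begin{itemize}
\item[\rm(i)] For some $w\in Z(A)$, $\Z_t^w$ is independent of the orientations of the components and is an invariant of 4--thickenings under 2--deformations.
\item[\rm(ii)] For some $D\subset Z(A)$, possibly empty, $\Z_t$ is invariant under slides of $D$--links and is nonzero on at least one $D$--link having an undotted component.
\end{itemize}
In this case $\Z_t^w(S^2\times D^2)=t(1)$ and $\Z_t^w(S^1\times D^3)=\epsilon(w)$.
\end{theo}

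The choice $D=\emptyset$ gives a statement with no algebraic hypothesis.

\begin{corr}\label{links}
Every HKR invariant of framed links which is invariant under slides, and is nonzero on some nonempty link, extends to an HKR--type invariant $\Z_t^w$ of 4--thickenings under 2--deformations.
\end{corr}

\begin{ssec}\label{defT}
Let $\T$ be the set of all $[t]$ such that
\begin{equation}\label{slide}
\sum t(b_{(1)})\,t(ab_{(2)})=\sum t(a)\,t(b)
\end{equation}
for every $\sum a\otimes b$ which is invariant in the tensor square of the right adjoint representation. For unimodular $A$ this is the set $\T$ of \cite{BM} (see \ref{compare} and \ref{proofcor}). Let $\mathbb P\T$ be the set of its nonzero elements up to scalars. The choice $D=Z(A)$ gives the following.
\end{ssec}

\begin{corr}\label{algebraic}
Let $0\neq[t]\in\T$. Then $[t\circ S]=[t]$, and there is $w\in Z(A)$ with $[t_w]=[\epsilon]$. For every such $w$, $\Z_t^w$ is an invariant under 2--deformations, and it does not depend on $w$. If $A$ is unimodular and $\operatorname{char}k\ne2$, then $\T^4=\T\setminus\{0\}$.
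\end{corr}

\begin{ssec}
The nonvanishing assumption in corollary \ref{links} is needed. Let $A=\CC[\mathbb Z/2]$ with trivial ribbon structure, and let $t$ be the coefficient of the generator. All nonempty links have value $0$. For any $w$, the standard K--links of $\langle x\mid x\rangle$, $\langle x\mid x,x\rangle$ and $\langle x\mid x,1\rangle$ have values $t(w)$, $t(w)$ and $0$. Invariance would require the first to be $1$ and the last two to agree.

In characteristic 2, corollary \ref{algebraic} gives invariants outside $\T^4$ even for unimodular $A$. An example is $A=k[x]/(x^4-1)$ with $x$ grouplike and $z=1+x^2$, where no solution $w$ of $zw=\Lambda$ is fixed by $S$.
\end{ssec}

\begin{ssec}
Let $\C$ be the category of finite dimensional $A$--modules and $\Cb$ its quotient by the negligible morphisms. The coadjoint representation $\LL=A^*$ is a Hopf algebra in $\C$. Let $H$ be its image in $\Cb$. The classes $[t]$ are exactly the morphisms $\one\to H$.
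\end{ssec}

\begin{theo}\label{hopf}
Over any field, $\mathbb P\T$ is in bijection with the set of Hopf subalgebras $B\subset H$ whose object of integrals is $\one$. The trace corresponding to $B$ is its integral.
\end{theo}

Call a block $b$ of $A$ \emph{visible} if its idempotent $P_b$ is nonzero in $\hat Z$. Let $P_0$ be the idempotent of the principal block. If the symmetric algebra $\Sym W$ of an object vanishes in high degrees, write $\det W$ for its top component.

\begin{theo}\label{zero}
Let $k$ be algebraically closed of characteristic zero, and let $V\subset H$ be the object of primitive elements. Then $V$ is transparent, $\Sym V$ vanishes in high degrees, and
$$H\cong K\otimes\Sym V$$
as Hopf algebras. Here $K=\bigoplus_bK_b$ is a sum of pairwise nonisomorphic simple comodules indexed by the visible blocks, so the set $\mathcal K$ of its Hopf subalgebras is finite. The Hopf subalgebras of $H$ are the $K'\otimes\Sym W$ with $K'\in\mathcal K$ and $W\subset V$. If $V=\bigoplus_iV_i^{\oplus m_i}$ with distinct simple $V_i$, there is therefore a bijection
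$$\mathbb P\T\ \cong\ \mathcal K\times\coprod_{(r_i)}\ \prod_i\Gr(r_i,m_i),$$
where $(r_i)$ runs over the sequences with $\bigotimes_i(\det V_i)^{\otimes r_i}\cong\one$.
\end{theo}

\begin{ssec}\label{qsetup}
Let $\mathfrak g$ be a simple complex Lie algebra with Coxeter number $h$. Let $\ell>h$ be odd, prime to the determinant of the Cartan matrix, and prime to the coefficients of the highest root. Let $u=u_q(\mathfrak g)$ be the small quantum group at a primitive $\ell$-th root of unity. Let $\mathcal V$ be the fusion category of tilting modules with weights in the root lattice, modulo the negligible ones \cite{AP}. For a fusion subcategory $\mathcal F\subset\mathcal V$ put $t_{\mathcal F}=\sum_X\dim_q(X)\chi_X$, where $X$ runs over its simple objects and $\chi_X$ is the quantum character.
\end{ssec}

\begin{theo}\label{quantum}
\begin{itemize}
\item[\rm(a)] For $A=u$, the set $\mathbb P\T$ has exactly two elements for each fusion subcategory $\mathcal F\subset\mathcal V$, namely $t_{\mathcal F}$ and the product $t_{\mathcal F}\cdot\lambda_{P_0}$ in $A^*$.
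\item[\rm(b)] If $\mathfrak g$ is simply laced and $\ell\ge h+2$, then $\mathbb P\T$ has four elements. As central elements they are $[\Lambda]$, $[P_0]$, $[1]$ and the Reshetikhin--Turaev element $[z_{RT}]$.
\item[\rm(c)] For the quantum $sl(2)$ at a prime $\ell>3$, we have $\T_s=\T=\T_Z$.
\end{itemize}
\end{theo}

The last result disproves \cite[Conjecture 8.14]{BM} and answers \cite[9.1]{BM} in the negative.

\begin{theo}\label{counter}
There is a complex factorizable ribbon Hopf algebra with $\T_Z\ne\T$. It has $S$--invariant classes $[z]\in\T_Z$ and $[w]$ with $[zw]=[\Lambda]$ whose HKR evaluation is not invariant under 2--deformations.
\end{theo}

\section{Basic facts about the coend}

\begin{ssec}\label{coend}
We recall the standard structure of $\LL$ from \cite{Ly,Ke,Vi}. The action is $(af)(x)=f(S(a_{(1)})xa_{(2)})$. Matrix coefficients give morphisms $i_X\colon X^*\otimes X\to\LL$, which make $\LL$ the coend of $\C$. Equivalently, there is a universal natural coaction $\rho_X\colon X\to X\otimes\LL$. The coproduct of $\LL$ is dual to the product of $A$. The product $m$ is defined so that $\rho_{X\otimes Y}$ is the tensor product of $\rho_X$ and $\rho_Y$. We write $\eta$ for the unit and $c$ for the braiding.

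The morphisms $\one\to\LL$ are the traces, and left multiplication by a trace is the usual one of $A^*$. The morphisms $w\colon\LL\to\one$ are the elements of $Z(A)$. They satisfy $(w\otimes1)\Delta=(1\otimes w)\Delta$, and $w\circ S$ is the central element $S(w)$. Note that $(w\otimes1)\Delta t=t_w$.

A letter such as $h$ will sometimes stand for a morphism from some object to a Hopf algebra. Products in a tensor square are always taken in the braided tensor product algebra.
\end{ssec}

\begin{ssec}\label{identities}
We need two consequences of the naturality of $\rho$. Naturality with respect to $\rho_X$ itself gives $\rho_{X\otimes\LL}\rho_X=(1\otimes\Delta)\rho_X$. By universality,
\begin{equation}\label{ad}
\Delta=(1\otimes m)(c\otimes1)(1\otimes\rho_\LL)\Delta .
\end{equation}
The right side is the convolution of the invertible map $\eta\otimes1$ with $\rho_\LL$. Hence $\rho_\LL=(1\otimes m)(c\otimes1)(S\otimes\Delta)\Delta$ is the adjoint coaction.

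Naturality with respect to $c_{X,Y}$, with universality in $Y$, gives
\begin{equation}\label{com1}
(1\otimes m)(\rho_X\otimes1)=(1\otimes m)(c_{\LL,X}\otimes1)(1\otimes\rho_X)\,c_{X,\LL}.
\end{equation}
Define $\mu_T\colon\LL\otimes T\to T$, naturally in $T$, by $c_{T,X}c_{X,T}=(1\otimes\mu_T)(\rho_X\otimes1)$. Universality in $X$ turns \eqref{com1} into
\begin{equation}\label{com2}
m=m(\mu_\LL\otimes1)(1\otimes c)(\Delta\otimes1).
\end{equation}
Since $\mu_\one=\epsilon$, traces are central in $\LL$. By universality in $T$, we can write $\mu_T=(1\otimes\omega)(c\otimes1)(1\otimes\rho_T)$ for a morphism $\omega\colon\LL\otimes\LL\to\one$ with $\omega(1\otimes\eta)=\epsilon$.
\end{ssec}

\begin{ssec}\label{negl}
In a $k$--linear braided category with $\End(\one)=k$, call $f\colon X\to X'$ \emph{negligible} if $b(f\otimes1_Y)a=0$ for all $Y$, all $a\colon\one\to X\otimes Y$ and all $b\colon X'\otimes Y\to\one$. These morphisms form a tensor ideal. A morphism $\one\to X'$ is negligible exactly when it is killed by all morphisms $X'\to\one$.

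For $\C$ this is the usual notion. Nilpotent endomorphisms have zero quantum trace, so $\Cb$ is a semisimple ribbon category. We have $\Hom(H,\one)=\hat Z$, and the identities of \ref{identities} hold for $H$.

Let $\E\subset\Cb$ be the tensor subcategory of objects $T$ with $\rho_T=1\otimes\eta$. For these, $\mu_T=\epsilon\otimes1$, so they are transparent. By \eqref{com2}, a subobject of $H$ which lies in $\E$ is central. By \eqref{ad}, a morphism $f\colon H\to T$ with $T\in\E$ is cocentral, meaning that $(f\otimes1)\Delta=c(1\otimes f)\Delta$. The same holds for a Hopf subalgebra in place of $H$.
\end{ssec}

\begin{ssec}\label{integrals}
We use the following theorem of \cite{BKLT}. Let $B$ be a Hopf algebra with invertible antipode in a rigid braided category with split idempotents. Then there is an invertible object $I$, the \emph{object of integrals}, with a universal integral $I\to B$ and a universal cointegral $w\colon B\to I$, and the composite $I\to B\to I$ is invertible. Here a cointegral satisfies $(1\otimes w)\Delta=\eta\otimes w$, and integrals may be taken on either side.

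Suppose that $\End(\one)=k$ and that $t\colon\one\to B$ is an integral with a left inverse. Then $\one$ is a summand of $I$, so $I\cong\one$. We may then normalize $w$ so that $(1\otimes w)\Delta t=\eta$.
\end{ssec}

\begin{lemma}\label{frob}
Let $B$ be a Hopf algebra in a braided category, and let $t\colon\one\to B$ and $w\colon B\to\one$ satisfy $(1\otimes w)\Delta t=\eta$.
\begin{itemize}
\item[\rm(a)] If $\Delta(h)\cdot(1\otimes t)=h\otimes t$, then $S(h)=(1\otimes w)\big((1\otimes h)\cdot\Delta t\big)$.
\item[\rm(b)] If $t$ is a two-sided integral, then $St=t$, and $w'S=w$ for every $w'$ with $(w'\otimes1)\Delta t=\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $1\otimes h=(Sh_{(1)}\otimes1)\cdot\Delta h_{(2)}$, we have
$$(1\otimes h)\cdot\Delta t=(Sh_{(1)}\otimes1)\cdot\Delta(h_{(2)}t)=(Sh\otimes1)\cdot\Delta t.$$
Applying $1\otimes w$ gives (a). In (b), the formula of (a) holds for every $h$. For $h=t$ it gives $St=w(t)\,t=t$. Composed with $w'$, it gives $w'S(h)=w(h)$.
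\end{proof}

The next lemma is the theorem of Etingof and Penneys \cite{EP}. We include a proof, along their lines.

\begin{lemma}\label{rigid}
Consider a $k$--linear braided category with split idempotents, finite dimensional morphism spaces and $\End(\one)=k$. Let $X$ be indecomposable, and suppose that $ba\neq0$ for some $a\colon\one\to X\otimes Y$ and $b\colon X\otimes Y\to\one$. If $\dim\End(X^{\otimes n})<n!$ for some $n$, then $X$ has a dual.
\end{lemma}

\begin{proof}
Let $J$ be the radical of the local algebra $\End(X)$. Replace $a$ by $(r\otimes1)a$, where $b(r\otimes1)a\ne0$ and $r$ lies in the highest possible power of $J$. After rescaling, $ba=1$ and $b(J\otimes1)a=0$. For $f\in\End(X^{\otimes n})$ put $\varphi(f)=b^{\otimes n}\tilde fa^{\otimes n}$, where $\tilde f$ applies $f$ to the $X$--strands of $(X\otimes Y)^{\otimes n}$, in front of the $Y$--strands.

For a permutation $\sigma$, let $\beta_\sigma$ be the braid inducing $\sigma$ whose strands lie in parallel planes, ordered by their final positions. Each strand of $\beta=\beta_\tau^{-1}\beta_\sigma$ then also lies in its own plane. Suppose that $\sigma\neq\tau$, and let $i$ be a position moved by $\beta$. Pulling the $i$-th $Y$--strand away behind the diagram gives $\varphi(\beta)=b(z\otimes1)a$. Here $z\in\End(X)$ is the diagram with the $i$-th copies of $a$, $b$ and $Y$ omitted.

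The incoming and outgoing strands of $z$ are different, so a plane separates the braid into two halves, one containing each. Lead the incoming end around the copies of $a$ to the far right, and the outgoing end around the copies of $b$ to the far left, each on its own side of this plane. Now perform first the half which contains the outgoing strand. This writes $z=(1\otimes e)(d\otimes1)$ with $d\colon\one\to X\otimes Y'$ and $e\colon Y'\otimes X\to\one$.

If some such $z$ is invertible, we can adjust $e$ so that $z=1$. The other zigzag is then an idempotent of $Y'$, and its image is a dual of $X$. Otherwise every such $z$ lies in $J$. Then $\varphi(\beta_\tau^{-1}\beta_\sigma)=\delta_{\sigma\tau}$, so the $n!$ morphisms $\beta_\sigma$ are independent, a contradiction.
\end{proof}

\begin{ssec}\label{compare}{\bf The slide equation.}
Put $\Gamma=(1\otimes m)(\Delta\otimes1)$. As $t$ is central, $\Gamma(t\otimes t)=(1\otimes t)\cdot\Delta t$. The invariant tensors in \ref{defT} are the morphisms $\LL\otimes\LL\to\one$. Hence \eqref{slide} says that
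\begin{equation}\label{slide2}
(1\otimes t)\cdot\Delta t=t\otimes t\quad\text{in }\Cb.
\end{equation}
This is one of the two conditions which define the set $\mathcal I(\C)$ of \cite{Vi}.

Let $A$ be unimodular and $t=\lambda(z\,\cdot)$. The condition of \cite[2.5]{BM} is
$$\textstyle\sum t(x)t(y)=\sum\lambda(xz_{(1)})t(yz_{(2)})$$
for all $\sum x\otimes y$ commuting with $\Delta(A)$. These tensors are the morphisms $\LL_2\to\one$, where $\LL_2=(A\otimes A)^*$ carries the coadjoint action through $\Delta$. Define a linear bijection $\Psi\colon\LL\otimes\LL\to\LL_2$ by
$$\Psi(f'\otimes f)(x\otimes y)=f(x_{(1)})\,f'\big(yS^{-1}(x_{(2)})\big).$$
It is $A$--linear. Indeed, substituting $S(a_{(2)})xa_{(3)}\otimes S(a_{(1)})ya_{(4)}$ for $x\otimes y$ gives
$$f\big(S(a_{(3)})x_{(1)}a_{(4)}\big)\,f'\big(S(a_{(1)})yS^{-1}(x_{(2)})a_{(2)}\big).$$
Now $\Psi((1\otimes t)\cdot\Delta t)$ takes the value $t(x)t(y)$ on $x\otimes y$. Also $\Psi(t\otimes t)$ takes the value $\lambda(xz_{(1)})t(yz_{(2)})$, because $\lambda(xz_{(1)})z_{(2)}=\lambda(x_{(1)}z)S^{-1}(x_{(2)})$. So the condition of \cite{BM} is equivalent to \eqref{slide2}.
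\end{ssec}

\section{Definition of the invariant}

\begin{ssec}\label{tangles}
We use bottom tangles in handlebodies \cite[14.4]{Ha}. An \emph{$(r,s)$--tangle} $T$ consists of $r$ framed arcs in a cube with $s$ unknotted handles attached to its top. The ends of each arc are adjacent on the bottom face, and all arcs are oriented in the same way there. We arrange that $T$ meets each handle in parallel copies of its core.

Color the arcs by modules $X_1,\dots,X_r$. The part of $T$ in the cube gives a morphism $\bigotimes_j(X_j^*\otimes X_j)\to\bigotimes_l(Y_l^*\otimes Y_l)$, where $Y_l$ is the tensor product of the colors, or their duals, running over the $l$-th handle. Its composite with the maps $i_{Y_l}$ is dinatural, and so defines
$$\phi_T\colon\LL^{\otimes r}\to\LL^{\otimes s}.$$
Tangles are tensored by juxtaposition. They are composed by laying the handles of one along the arcs of the next. Since cabling corresponds to the tensor product of colors, $T\mapsto\phi_T$ respects both operations. The morphisms $m,\eta,\Delta,\epsilon,S^{\pm1}$ and $c_{\LL,\LL}^{\pm1}$ all have the form $\phi_T$.

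Closing the arcs of $T$ and encircling each handle by a dotted circle gives an oriented K--link $L$. Every oriented K--link arises in this way. If the dotted circles have colors $w_1,\dots,w_s$, then
\begin{equation}\label{eval}
\Z_t(L)=(w_1\otimes\dots\otimes w_s)\circ\phi_T\circ t^{\otimes r}.
\end{equation}
This is the HKR evaluation written in terms of the coend \cite{Ke,Vi}. It depends only on the isotopy class of the colored oriented K--link by \cite[6.4(A)]{BM}. The proof there uses only that $t(g\,\cdot)$ is cyclic and that the $w_l$ are central. For a suitable choice of $T$, the other moves act on \eqref{eval} in the usual way \cite{Ly,Vi}:
\begin{itemize}
\item[(a)] Reversing an undotted component replaces a factor $t$ by $St$. Reversing a dotted one replaces a factor $w$ by $wS$.
\item[(b)] A band sum replaces two factors $t\otimes t$ by $\Gamma(t\otimes t)$; to see this, pull the band down to the bottom face. A band difference is the inverse of a band sum.
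\item[(c)] In a cancelling pair, the dotted circle of color $w$ can be erased if the factor $t$ of its partner is replaced by $(w\otimes1)\Delta t$. A component whose factor is $\eta$ can be erased.
\end{itemize}
\end{ssec}

\begin{ssec}\label{proofmain}{\bf Proof of theorem \ref{main}.}
If (i) holds, take $D=\{w\}$. A cancelling pair has the same value as the empty link, which is $1$. So (ii) holds.

Assume (ii). Let $\PP$ be the subcategory of $\C$ whose objects are the $\LL^{\otimes r}$ and whose morphisms are the linear combinations of
\begin{equation}\label{monomial}
(1^{\otimes s}\otimes w_1\otimes\dots\otimes w_n)\circ\phi_T\circ(1^{\otimes r}\otimes t^{\otimes p}),\qquad w_l\in D.
\end{equation}
By \ref{tangles} and naturality of the braiding, these are closed under composition and tensor product. Thus $\PP$ is braided, $\LL$ is a Hopf algebra in it, and $t$ is one of its morphisms. Divide $\PP$ by the morphisms which are negligible \emph{in $\PP$}, and let $\Pb$ be the additive and idempotent completion of the quotient.

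\emph{Step 1: $\Pb$ is rigid.} Every object is a sum of indecomposables, and each of these is a nonzero summand $X$ of some $\LL^{\otimes r}$. The idempotent defining $X$ is not negligible, which gives morphisms $a,b$ as in lemma \ref{rigid}. Moreover $\dim\End(X^{\otimes n})\le(\dim A)^{2rn}$, and this is less than $n!$ for large $n$. So $X$ has a dual.

\emph{Step 2: $t$ is a two-sided integral of $\LL$ in $\Pb$.} Since $t$ is central, it is enough to show that
$$b\circ\big(m(t\otimes1)\otimes1^{\otimes s}\big)\circ a=b\circ\big((t\circ\epsilon)\otimes1^{\otimes s}\big)\circ a$$
for all $a\colon\one\to\LL^{\otimes(s+1)}$ and $b\colon\LL^{\otimes(s+1)}\to\one$ of the form \eqref{monomial}. Both sides are values of $\Z_t$ on $D$--links. In both links, the displayed $t$ is an undotted component $y$ which closes up the first arc of $b$. On the left, the strands of $a$ which pass over its first handle run parallel to $y$ along that arc. On the right, they turn back at once. Sliding these strands over $y$, one at a time and beginning with the nearest, takes the first link to the second. So the values agree by (ii).

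\emph{Step 3: the element $w$.} By (ii), some $D$--link with an undotted component has nonzero value. Omitting one factor $t$ from \eqref{eval} gives a morphism $f\colon\LL\to\one$ of $\PP$ with $ft\neq0$. So \ref{integrals} applies in $\Pb$, and gives $w\colon\LL\to\one$ with $(1\otimes w)\Delta t=\eta$. Lift $w$ to $\PP\subset\C$. It is then an element of $Z(A)$, and so $(w\otimes1)\Delta=(1\otimes w)\Delta$. By step 2 and lemma \ref{frob}(b), the identities
$$St=t,\qquad wS=w,\qquad\Gamma(t\otimes t)=t\otimes t,\qquad(w\otimes1)\Delta t=\eta$$
hold in $\Pb$.

The scalar $\Z_t^w(L)=w^{\otimes s}\phi_Tt^{\otimes r}$ is a composite of morphisms of $\PP$, so it can be computed in $\Pb$. By (a)--(c) of \ref{tangles}, it is unchanged by reversal of components, slides and cancellations. This proves (i). The two stated values are those of the 0--framed unknot and of the dotted circle.\qed
\end{ssec}

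\begin{ssec}\label{proofcor}{\bf Proof of corollary \ref{algebraic}.}
Take $D=Z(A)$. By \eqref{slide2} and \ref{tangles}(b), $\Z_t$ is invariant under slides of $D$--links. There is $a\in Z(A)$ with $t(a)\ne0$, and $t(a)$ is the value of a cancelling pair colored by $a$. So \ref{proofmain} applies.

Now all of $Z(A)$ belongs to $\PP$. Hence two morphisms $\one\to\LL$ of $\PP$ agree in $\Pb$ exactly when they agree on $Z(A)$. Thus $St=t$ means $[t\circ S]=[t]$, and $(w\otimes1)\Delta t=\eta$ means $[t_w]=[\epsilon]$. If also $[t_{w'}]=[\epsilon]$, lemma \ref{frob}(b) gives $w'S=w=wS$. So $w'=w$ in $\Pb$, and $\Z_t^{w'}=\Z_t^w$.

Let $A$ be unimodular. Since $\lambda\circ S=\lambda$ on $Z(A)$ \cite[4.3]{BM}, we get $[S(z)]=[z]$. With \ref{compare}, this identifies our $\T$ with that of \cite{BM}. Finally, $[zw]=[\Lambda]$ implies $[zS(w)]=[\Lambda]$. If $\operatorname{char}k\ne2$, we may therefore replace $w$ by $\frac12(w+S(w))$, and so $[z]\in\T^4$.\qed
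\end{ssec}

\section{The structure of $\T$}

In this section we work in $\Cb$. Any sub-bialgebra $B\subset H$ is a Hopf subalgebra. Indeed, its inclusion is invertible in the finite dimensional convolution algebra $\Hom(B,H)$, and hence in the subalgebra $\Hom(B,B)$.

\begin{ssec}\label{proofhopf}{\bf Proof of theorem \ref{hopf}.}
For a trace $t$, bending down either leg of $\Delta t$ gives a morphism $\LL^*\to\LL$. The two morphisms are $a\mapsto t(a\,\cdot)$ and $a\mapsto t(\,\cdot\,S^{-2}(a))$, and they coincide. Let $B_t\subset H$ be their image, taken in $\Cb$. It is the smallest subobject with $\Delta t\subset H\otimes B_t$, and also the smallest with $\Delta t\subset B_t\otimes H$. By coassociativity $B_t$ is a subcoalgebra, and it contains $t$.

Let $B$ be a Hopf subalgebra with a nonzero integral $t\colon\one\to B$. Then $t$ satisfies \eqref{slide2} and $B_t\subset B$. Take $w$ as in \ref{integrals}, and extend it to $H$ by semisimplicity. Lemma \ref{frob}(a) shows that
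\begin{equation}\label{coinv}
\Delta(h)\cdot(1\otimes t)=h\otimes t\quad\Longrightarrow\quad S(h)\subset B_t .
\end{equation}
Applied to the inclusion of $B$, this gives $B=B_t$. So $t$ determines $B$, and $B$ determines $t$ up to a scalar.

Conversely, let $t\neq0$ satisfy \eqref{slide2}. Bending the first leg gives $t\cdot h=\epsilon(h)t$ on $B_t$, and hence on the subalgebra $B$ generated by $B_t$. This $B$ is a sub-bialgebra, so it is a Hopf subalgebra, and $t$ is a nonzero integral in it.\qed
\end{ssec}

From now on $k$ is algebraically closed of characteristic zero. The center $Z(A)$ acts on every $H$--comodule.

\begin{prop}\label{split}
Let $B\subset H$ be a Hopf subalgebra, and let $W$ be its object of primitive elements. Then $W\in\E$ and $P_0B=\Sym W$. Moreover $B\cong K_B\otimes\Sym W$, where $K_B$ is a Hopf subalgebra all of whose comodules are semisimple.
\end{prop}

\begin{proof}
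Let $\Cb_B$ be the tensor subcategory of those objects whose coaction takes values in $B$. It contains $B$, because $\rho_H$ is the adjoint coaction. Let $B_0\subset B$ be the sum of the images of the $i_X$ for $X\in\Cb_B$. It is a Hopf subalgebra.

\emph{Step 1: $B_0$ has a cointegral $p$ with $p\eta=1$.} The universal cointegral $p\colon B_0\to I$ is nonzero, so $(1\otimes p)\rho_X\neq0$ for some simple $X\in\Cb_B$. The image of this map lies in $X^{\rm co}\otimes I$, where $X^{\rm co}$ is the subobject of coinvariants. Hence $X^{\rm co}=X$, and so $p\eta\neq0$. Thus $I\cong\one$, and $B_0$ also has a nonzero integral $t_0\colon\one\to B_0$.

\emph{Step 2: a commutative and cocommutative quotient.} Write ${}^+$ for augmentation ideals. By \eqref{com2} and naturality of $\mu$, we have $BY\subset YB$ for every subobject $Y\subset B$. So $B_0^+B$ is a Hopf ideal. Let $\pi\colon B\to Q$ be the quotient. It makes the coaction of every object of $\Cb_B$ trivial.

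Composing \eqref{com1} with $1\otimes\pi$ shows that $Q$ has trivial double braiding with the objects of $\Cb_B$. Composing \eqref{ad} with $1\otimes\pi$ then shows that $\pi$ is cocentral. Composing \eqref{ad} with $\pi\otimes1$ now shows that $\rho_Q\pi$ and $\pi\otimes\eta$ have the same convolution with $\eta\otimes1$. They are therefore equal, and $Q\in\E$. It follows that $Q$ is cocommutative and, by \eqref{com2}, commutative.

The $Q$--coinvariants of $B$ satisfy the hypothesis of \eqref{coinv} for $t_0$, since $t_0$ kills $B_0^+B$. So they are exactly $B_0$. Dually, $U=Q^*$ is a central subalgebra of $R=B^*$, and $R/U^+R=B_0^*$.

\emph{Step 3: an exterior quotient.} The category $\E$ is symmetric, and the lengths of tensor powers in it grow at most exponentially. By Deligne's theorem \cite{De}, the subcategory generated by $Q$ has a fiber functor to super vector spaces. It takes $U$ to a finite dimensional commutative and cocommutative Hopf superalgebra. By the Cartier--Kostant theorem, this is the tensor product of a group algebra and an exterior algebra on odd primitives.

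Let $N^*\subset U$ be the Hopf subalgebra generated by the primitive elements, and let $\mathfrak n$ be its augmentation ideal. Then $\mathfrak n$ is nilpotent, and $U/\mathfrak nU$ has an integral of counit $1$. Lift that integral to $f\colon\one\to U$, so that $fU^+\subset\mathfrak nU$. Let $\pi'\colon B\to N$ be the dual surjection. It is cocentral, since $N\in\E$.

\emph{Step 4: $\pi'$ maps the subcoalgebra $C=P_0B$ isomorphically onto $N$.} The algebra $P_0\Hom(\one,R)$ is a quotient of $P_0Z(A)$, so it is local, and $P_0f$ is a unit in it. Hence $P_0U^+\subset\mathfrak nP_0R$. Likewise $P_0\Hom(B_0,\one)$ is local and contains the nonzero idempotent $p$, so $P_0$ restricts to $p$ on $B_0$. Thus $P_0R/U^+P_0R=pB_0^*\cong\one$, and
$$P_0R=P_0\one+\mathfrak nP_0R.$$
As $\mathfrak n$ is nilpotent, $P_0R=P_0N^*$. Dually, $\pi'|_C$ is injective.

Let $K_B$ be the subalgebra of $N$--coinvariants of $B$. By cocentrality the left and right coinvariants agree, so $K_B$ is a Hopf subalgebra. Let $\nu\colon N\to I'$ be the projection onto the top degree, which is a cointegral, and put $\psi=(1\otimes\nu\pi')\Delta$. This map is left $K_B$--linear and left $B$--colinear, and its image is $J\otimes I'$ with $J\subset K_B$. So $J$ is a left ideal and a left coideal of $K_B$. Also $\epsilon(J)\neq0$, because $\nu\pi'\ne0$. The antipode axiom then shows that $J$ contains the unit.

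The idempotent $P_0$ commutes with $\psi$ and fixes the unit. Hence $\psi(C)\ne0$, and so $\nu\pi'(C)\neq0$. Every nonzero ideal of an exterior algebra contains the top degree, so $\nu$ kills every proper subcoalgebra of $N$. Therefore $\pi'(C)=N$.

\emph{Step 5: the splitting.} By step 4, the coalgebra $C$ is conilpotent, that is, some iterate of its reduced coproduct vanishes. The same is true of $C\cdot C$, which is a quotient of $C\otimes C$. The idempotent $1-P_0$ kills the unit, so it kills every conilpotent subcoalgebra. Hence $C\cdot C\subset C$, and likewise $W\subset C$. So $C$ is a Hopf subalgebra isomorphic to $N$. This gives $W\in\E$ and $C=\Sym W$.

By the fundamental theorem of Hopf modules, multiplication $K_B\otimes C\to B$ is an isomorphism of objects. As $C\in\E$ is central, it is an isomorphism of Hopf algebras. Finally $P_0K_B=K_B\cap C=\one$, so $\one$ is a summand of the injective comodule $K_B$. In a rigid abelian category with injective unit, every object is injective. So all $K_B$--comodules are semisimple.
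\end{proof}

\begin{ssec}{\bf Proof of theorem \ref{zero}.}
Apply proposition \ref{split} to $H$, and put $K=K_H$. A simple subcomodule of $H$ has nonzero coinvariants for the conilpotent quotient $\Sym V$. So it meets $K$, and therefore lies in $K$. Thus $K$ is the socle of the comodule $H$, and $K_b=P_bK$ is nonzero exactly when $b$ is visible.

The endomorphism algebra $\Hom(K,\one)$ of the comodule $K$ is semisimple and is a quotient of $Z(A)$. So it is spanned by the $P_b$. Hence the nonzero $K_b$ are simple and pairwise nonisomorphic, and $K$ has only finitely many subcomodules.

For any Hopf subalgebra $B$, the comodule $K_B$ is semisimple, so $K_B\subset K$. Hence $B=K_B\otimes\Sym W$ has the stated form. Conversely, each $K'\otimes\Sym W$ is a Hopf subalgebra. On $K'$ the form $P_0$ is a nonzero cointegral with values in $\one$, so the object of integrals of $K'\otimes\Sym W$ is $\det W$. The subobjects of $V$ are the $W=\bigoplus_iV_i\otimes W_i$, for subspaces $W_i\subset k^{m_i}$, and $\det W\cong\bigotimes_i(\det V_i)^{\otimes\dim W_i}$. Now apply theorem \ref{hopf}.\qed
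\end{ssec}

\begin{corr}\label{fusion}
Suppose that $\mathcal V\subset\Cb$ is a fusion subcategory with exactly one simple object in each visible block. Then $\mathcal K$ is in bijection with the set of fusion subcategories $\mathcal F\subset\mathcal V$, and the corresponding integrals are the $t_{\mathcal F}$.
\end{corr}

\begin{proof}
Let $X\in\mathcal V$ be simple, in the block $b$. In the proof of proposition \ref{split} we have $B_0\subset K_B$. So the image of $i_X$ is a nonzero subcomodule of $K_b$, and hence equals $K_b$. A Hopf subalgebra of $K$ is a sum of some of the $K_b$. It is therefore determined by the objects of $\mathcal V$ whose coaction takes values in it, and these form a fusion subcategory. Conversely, the image of the coend of $\mathcal F$ is a Hopf subalgebra of $K$. The integral of that coend maps to $t_{\mathcal F}$, which is nonzero because $t_{\mathcal F}(P_0)=1$.
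\end{proof}

\section{Examples}

\begin{ssec}\label{blocks}{\bf Small quantum groups.}
We keep the notation of \ref{qsetup}. The algebra $u$ is unimodular, ribbon and not semisimple. Its blocks correspond to the orbits of the dot action of the Weyl group on the weight lattice modulo $\ell$ \cite{BG}. The simple objects of $\mathcal V$ have as highest weights the points of the root lattice in the open alcove. They stay simple over $u$, have nonzero quantum dimension, and lie in distinct blocks. These blocks are visible, since $\chi_X(P_b)=\dim_qX$ for $X$ in the block $b$.

A negligible tilting module $T$ stays negligible over $u$. Indeed, $\End_u(T)$ is a completely reducible $\mathfrak g$--module through the quantum Frobenius map. The quantum trace is an invariant form on it and vanishes on the invariants, so it is zero. Thus $\mathcal V$ is a fusion subcategory of $\Cb$.

There are no other visible blocks. Encircling a strand by a module $T$ defines a central element, which is the composite of $\chi_T$ with the Hopf pairing of $\LL$. This element vanishes in $\hat Z$ when $T$ is negligible. So we get an algebra map from the fusion algebra of $\mathcal V$ to $\hat Z$, and each visible block gives a character of the fusion algebra. For the block of the weight $\nu$, this character sends $T$ to $\operatorname{ch}T(q^{\pm2(\nu+\rho)})$, with a fixed sign. Distinct orbits give distinct characters. Hence the number of visible blocks is at most the rank of $\mathcal V$, and corollary \ref{fusion} applies.
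\end{ssec}

\begin{prop}\label{mono}
For $A=u$, the algebra $P_0\hat Z$ is generated by one nilpotent element.
\end{prop}

\begin{proof}
Let $X$ be the flag variety, $\widetilde{\mathcal N}=T^*X$, and $\mathcal N$ the nilpotent cone. Give the linear functions on the fibers of $T^*X$ weight 2. We use two theorems. Ginzburg and Kumar \cite{GK} prove that $\Ext_u^*(\CC,\CC)\cong\CC[\mathcal N]$, with generators in degree 2. Bezrukavnikov and Lachowska \cite{BL} prove that there is an isomorphism of algebras
$$HH^s(P_0u)\cong\bigoplus_{i+j+r=s}H^i(\widetilde{\mathcal N},\Lambda^jT\widetilde{\mathcal N})^r,$$
where the superscript $r$ is the weight.

\emph{Every central element $z$ in the part with $i>0$ vanishes in $\hat Z$.} The map $\widetilde{\mathcal N}\to\mathcal N$ is proper and birational. So $fz=0$ for some nonzero homogeneous $f\in\CC[\widetilde{\mathcal N}]=\CC[\mathcal N]$. The natural algebra map $\iota\colon\Ext^*_u(\CC,\CC)\to HH^*(P_0u)$ has a multiplicative left inverse. It therefore induces an injective graded map from $\CC[\mathcal N]$ to the reduced quotient of $HH^*(P_0u)$. That quotient is again $\CC[\mathcal N]$, so the map is bijective. Hence $f-\iota(\zeta)$ is nilpotent for some $\zeta\neq0$, and $\iota(\zeta^n)z=0$ for large $n$.

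A trace $t$ is a module map from the adjoint representation $u_{\rm ad}$ to $\CC$. It induces a map from $HH^*(u)=\Ext^*_u(\CC,u_{\rm ad})$ to $\Ext^*_u(\CC,\CC)$, which sends $\iota(\zeta^n)z$ to $t(z)\zeta^n$. So $t(z)=0$.

\emph{The part with $i=0$ is spanned by the powers of the Poisson bivector $\tau$.} These central elements were introduced in \cite{LQ}. They are nonzero up to $\tau^{\dim X}$. So it suffices to show that $H^0(\Lambda^jT\widetilde{\mathcal N})^{-j}$ is zero for odd $j$ and has dimension at most one for even $j$. This is the space of sections of a bundle on $X$, which is filtered by the bundles
$$\Omega_X^a\otimes\Lambda^bT_X\otimes\Sym^cT_X,\qquad a+b=j,\quad 2c-2a=-j.$$
The two conditions give $a=b+2c$.

The variety $X$ has a K\"ahler--Einstein metric of positive Ricci curvature. By Bochner's theorem \cite{Ko}, a holomorphic tensor field with more covariant than contravariant indices is zero, and one with equally many is parallel. So only $c=0$ and $a=b$ contribute, and the contribution consists of the parallel endomorphisms of $\Lambda^aT_X$.

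It remains to see that the holonomy group is $U(\dim X)$, since $\Lambda^a$ is an irreducible representation of that group. This is clear for $\mathbb P^1$. Otherwise, $X$ is simply connected, and it is de Rham irreducible because $H^0(X,T_X)=\mathfrak g$ is simple. It is not symmetric, because $b_2(X)>1$, and it is not Ricci flat. So the claim follows from Berger's classification \cite[Chapter 10]{Be}.
\end{proof}

\begin{ssec}{\bf Proof of theorem \ref{quantum} (a) and (b).}
The trace $\lambda$ is a nonzero integral of $H$, so $\det V\cong\one$. We have $P_0\hat Z=\Hom(\Sym V,\one)$. This algebra contains the nonzero nilpotent element $[\Lambda]$, so $V\neq0$.

Suppose that $V=W\oplus W'$ with $W,W'\neq0$ and $\det W\cong\one$. Then also $\det W'\cong\one$. The projections of $\Sym V$ onto $\det W$ and $\det W'$ are elements $\alpha,\beta\in P_0\hat Z$ with $\alpha^2=\beta^2=0$ and $\alpha\beta\ne0$. No such pair exists in $\CC[x]/(x^n)$, so this contradicts proposition \ref{mono}. Hence only $W=0$ and $W=V$ occur in theorem \ref{zero}. The integral of $\Sym V=P_0H$ is $\lambda_{P_0}$. With \ref{blocks} and corollary \ref{fusion}, this proves (a).

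For (b), the fusion rules are those of level $\kappa=\ell-h$, which is odd in types $D$ and $E$. We use Sawin's classification \cite{Sa}, for type $A$ at any level and for types $D,E$ at any level other than 2. It implies that a fusion subcategory either contains all the weights of the root lattice in the alcove, or consists of weights $\kappa\varpi$ with $\varpi$ minuscule or zero. Here $\kappa$ is prime to the determinant of the Cartan matrix, since every prime factor of that determinant divides $h$. So $\kappa\varpi$ lies in the root lattice only for $\varpi=0$. Thus $\mathcal V$ has no proper nontrivial fusion subcategory. It is itself nontrivial for $\kappa\geq2$, as it contains the highest root.\qed
\end{ssec}

\begin{ssec}\label{TZ}{\bf The set $\T_Z$.}
Let $A$ be unimodular, let $[S(z)]=[z]$, and put $t=\lambda(z\,\cdot)$. For $a,b,c\in Z(A)$ define
$$F(a,b,c)=(t_a\cdot t_b)(c)=t(ac_{(1)})\,t(bc_{(2)}).$$
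By definition \cite[2.3, 2.5]{BM}, $[z]\in\T_Z$ means that $F(a,b,c)=\lambda(a(zc)_{(1)})\lambda(zb(zc)_{(2)})$ for all $a,b,c$. The form $\lambda(S(b)c_{(1)})\lambda(S(a)c_{(2)})$ is symmetric in its three central arguments \cite[4.6]{BM}. So the condition can be written as
\begin{equation}\label{tz}
F(a,b,c)=F(S(c),b,S(a))\qquad\text{for all }a,b,c\in Z(A).
\end{equation}
Both sides depend only on the classes of $a,b,c$ in $\hat Z$.
\end{ssec}

\begin{ssec}{\bf Proof of theorem \ref{quantum} (c).}
The set $\T_Z$ consists of four lines \cite[8.12]{BM}, so $\T=\T_Z$ by (b). It remains to show that $\T_s\subset\T_Z$.

By \cite[8.5]{BM}, $\hat Z$ is a product of copies of $\CC[x]/(x^2)$, indexed by $0\le j\le(\ell-3)/2$. In the $j$-th factor the ribbon element $\theta$ has a nonzero nilpotent part and eigenvalue $q^{2j(j+1)}$. These eigenvalues are distinct, so $[\theta]$ generates $\hat Z$. It therefore suffices to check \eqref{tz} when $a,b,c$ are powers of $\theta$.

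Take a planar pair of pants, made of two disks joined by three bands. Put into the bands the numbers of full twists prescribed by $a$, $b$ and $c$. Each boundary curve runs along two bands; call the curves $\gamma_{ab}$, $\gamma_{ac}$ and $\gamma_{bc}$. Then $F(a,b,c)=\Z_t(\gamma_{ac}\cup\gamma_{bc})$ and $F(c,b,a)=\Z_t(\gamma_{ac}\cup\gamma_{ab})$. These two links differ by a slide over $\gamma_{ac}$. Since $S(\theta)=\theta$, equation \eqref{tz} holds for every $[z]\in\T_s$.\qed
\end{ssec}

\begin{ssec}{\bf Proof of theorem \ref{counter}.}
Let $A_0$ be the complex Hopf algebra generated by a grouplike element $\gamma$ of order 4 and anticommuting elements $x_1,\dots,x_8$ of square zero. Put $s=\gamma^2$. The remaining relations and the coproduct are
$$\gamma x_j=\sqrt{-1}\,x_j\gamma,\qquad\Delta x_j=x_j\otimes1+s\otimes x_j.$$
Let $A$ be its Drinfeld double. It is factorizable, and hence $\Lambda$--factorizable. Both $A_0$ and $A_0^*$ are unimodular, and $S^2$ is conjugation by the grouplike involution $s$. So $A$ is ribbon by \cite{KR2}.

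The double has a further grouplike generator $\chi$ of order 4, which commutes with $\gamma$, and further anticommuting generators $\xi_1,\dots,\xi_8$ of square zero. The element $\chi$ anticommutes with all $x_j$ and $\xi_j$, and
$$\gamma\xi_j=-\sqrt{-1}\,\xi_j\gamma,\qquad x_j\xi_l-\xi_lx_j=\delta_{jl}(s-\chi),\qquad\Delta\xi_j=\xi_j\otimes\chi+1\otimes\xi_j.$$
The element $s\chi^{-1}$ is central and of finite order, so $A'=A/(\chi-s)$ is a direct factor of $A$. Let $Y$ be the span of the $x_j$ and the $\xi_js$. Then $A'=\Lambda(Y)\rtimes\langle\gamma\rangle$, with $\Delta y=y\otimes1+s\otimes y$ for $y\in Y$. This is the principal block.

Under the adjoint action, $A'=\bigoplus_{j=0}^3\Lambda(Y)\gamma^j$. On the $j$-th summand, $y\in Y$ acts as left multiplication by $y-\gamma^jy\gamma^{-j}$. For $j\ne0$ the summand is thus free of rank one over $\Lambda(Y)$. It is indecomposable of quantum dimension zero, and so vanishes in $\Cb$. For $j=0$ the summand is a sum of one-dimensional modules. Hence $(\Sym V)^*=(P_0H)^*$ is the algebra $\Lambda(Y)$. It follows that $V\cong M^{\oplus8}\oplus(M^*)^{\oplus8}$, where $M$ is an invertible object of order 4.

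So $H$ contains the exterior Hopf algebra $B=\bigoplus_jM^{\otimes j}\otimes\Lambda^j\CC^8$. Let $e_1,\dots,e_8$ be a basis of $\CC^8$, and put
$$t=e_1e_2e_3e_4+e_1e_2e_5e_6\ \in\ \Hom(\one,B).$$
We have $St=t$ and $t^2=0$. A central element $a$ kills the degrees 1, 2 and 3 of $B$, so $t_a=\epsilon(a)t+t(a)\eta$. Therefore
$$F(a,b,c)=\epsilon(a)t(b)t(c)+t(a)\epsilon(b)t(c)+t(a)t(b)\epsilon(c).$$
This satisfies \eqref{tz}, so the class $[z]$ of $t$ lies in $\T_Z$.

Choose $w\in Z(A)$ which takes the value $\frac12$ on each of the two monomials of $t$, and $0$ on all other monomials of $B$. By averaging we may assume that $S(w)=w$. Then $[t_w]=[\epsilon]$, that is, $[zw]=[\Lambda]$.

Two separate cancelling pairs have value $1$. Slide one undotted component over the other, and then the second over the first. The value becomes $(w\otimes w)\,G\,(t\otimes t)$, where $G=\Gamma\circ(m\otimes1)(1\otimes\Delta)$. On $B\otimes B$, viewed as $\Lambda(\CC^8\otimes\CC^2)$, the map $G$ is the algebra automorphism induced by a product of two elementary matrices. This product $(G_{jl})$ has determinant $1$, with $G_{11}G_{22}=2$ and $G_{12}G_{21}=1$. Of the four terms of $t\otimes t$, the two with equal monomials contribute $\frac14$ each. The other two contribute
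$$\tfrac14\big((G_{11}G_{22})^2+(G_{12}G_{21})^2\big)=\tfrac54$$
each. The total is $3\neq1$. So $\Z_t^w$ is not invariant under slides, and in particular $[z]\notin\T$.\qed
\end{ssec}

\begin{ssec}
The same computation of the adjoint action applies to the triangular Hopf algebra $\Lambda(\CC^n)\rtimes\mathbb Z/2$. It has a single block, and it is unimodular only for even $n$. One finds $H=\Sym(M^{\oplus n})$ with $M$ invertible of order 2. Hence $\mathbb P\T\cong\coprod_r\Gr(2r,n)$.
\end{ssec}

\section{Questions}

\begin{ssec}
Theorem \ref{main} decides which traces give invariants of 4--thickenings, but theorems \ref{hopf} and \ref{zero} list only those in $\T$. The inclusion $\T\subset\T_s$ can be strict: for a group algebra, every antipode--invariant trace lies in $\T_s$. We do not know whether every link invariant as in corollary \ref{links} is also the link invariant of an element of $\T$.
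\end{ssec}

\begin{ssec}
Steps 1 and 2 in the proof of proposition \ref{split} work over any field. What replaces the decomposition $H\cong K\otimes\Sym V$ in positive characteristic?
\end{ssec}

\end{document}
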